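\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{center}{\large EIGENVALUE DISTRIBUTION FOR NON-SELFADJOINT\\
\vskip3mm
STRINGS OF ARBITRARY ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small\textbf{Abstract.} We estimate from both sides every eigenvalue of a string of order $N$ with arbitrary finite mass distributions. The estimate is explicit, and its constants depend only on $N$. It applies to the cubic string and to other problems which have no selfadjoint realization. We also find the order of the characteristic function, prove the Weyl law with no regularity assumptions, and obtain the spectral asymptotics for self-similar masses.}
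\end{quote}
\bigskip

\textbf{Introduction.} Fix integers $N\ge2$ and $1\le k\le N-1$, and non-negative functions $h_1,\dots,h_N\in L^1(0,L)$. By a \textit{string of order $N$} we mean the system
\begin{equation}\label{sys}
y_j'=h_jy_{j+1}\quad(1\le j\le N),\qquad y_{N+1}=(-1)^k\lambda y_1 .
\end{equation}
Given two $k$-element subsets $\alpha,\beta$ of $\{1,\dots,N\}$, we impose the conditions
\begin{equation}\label{bc}
y_j(0)=0\ \text{ for } j\notin\alpha,\qquad y_j(L)=0\ \text{ for } j\in\beta .
\end{equation}
The eigenvalues are the zeros of the minor, with rows $\beta$ and columns $\alpha$, of the fundamental matrix at $x=L$. They are counted with their multiplicities as zeros. We always assume that the problem is \textit{non-degenerate}, that is, the minor is not identically zero. The eigenvalues are then real, $0\le\lambda_1\le\lambda_2\le\dots$, and $n(\lambda)$ denotes the number of those which are less than $\lambda$.

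By P\'olya's factorization, (\ref{sys}) includes every equation $\mathcal Ly=\pm\lambda py$ with a disconjugate expression $\mathcal L$ and $p\ge0$. The $h_j$ may vanish on large sets, so measures are included too. For instance, let $m$ be a finite positive measure on $(0,1)$. The equation
\begin{equation}\label{one}
y^{(N)}=(-1)^k\lambda\, y\, m
\end{equation}
takes the form (\ref{sys}) in the variable $s=x+m((0,x))$, with $h_1=\dots=h_{N-1}=x'(s)$ and $h_N=1-x'(s)$; an atom of $m$ becomes an interval. For $N=2$ this is the Krein string. For $N=3$, $k=1$ and $y(0)=y'(0)=y(1)=0$ it is the cubic string, the spectral problem behind the Degasperis--Procesi equation \cite{LS,BGS}.

The problem we solve is to determine the size of the eigenvalues from the coefficients. In selfadjoint cases this is done by the minimax principle, which is not available for (\ref{sys}) in general. Singular values of the Green operator give upper bounds for $n(\lambda)$. By themselves they give no lower bounds, since that operator is a finite rank perturbation of a Volterra operator, which has no nonzero eigenvalues. Our answer is stated in terms of the following quantity.

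\begin{definition}
Let $I=(a,b)\subset(0,L)$ and let $\gamma\subset\{1,\dots,N\}$ have $k$ elements. For $x,t\in[a,b]$ put
\[
G_\gamma(x,t)=\int h_1(x_1)\cdots h_{N-1}(x_{N-1})\dd x_1\cdots\mathrm dx_{N-1}.
\]
Here $x_0=x$, $x_N=t$, and the integral is over those $x_1,\dots,x_{N-1}\in I$ for which $x_{j-1}<x_j$ when $j\in\gamma$ and $x_{j-1}>x_j$ when $j\notin\gamma$, $1\le j\le N$. Let
\[
R(I)=\min_\gamma\ \sup_{x\in I}\ \frac1{G_\gamma(x,x)}\int_x^bG_\gamma(x,t)\,G_\gamma(t,x)\,h_N(t)\dd t ,
\]
the expression under the supremum being $0$ if $G_\gamma(x,x)=0$. We write $\nu(\lambda)$ for the largest number of disjoint intervals $I$ with $R(I)>1/\lambda$.
\end{definition}

\begin{theorem}\label{T1}
There is a constant $C$, depending only on $N$, such that for every problem (\ref{sys}), (\ref{bc}) and every $\lambda>0$
\[
\frac{\nu(\lambda)}N-C\ \le\ n(\lambda)\ \le\ C\bigl(\nu(4\lambda)+1\bigr).
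\]
\end{theorem}

This is a statement about each individual eigenvalue. Let $R_s$ be the supremum of $\min_iR(I_i)$ over all collections of $s$ disjoint intervals. Then, with an integer $C$ depending only on $N$,
\[
\lambda_s\le\frac1{R_{Cs}},\qquad \lambda_{Cs}\ge\frac1{4R_s},\qquad s=1,2,\dots,
\]
missing eigenvalues being taken as $+\infty$. For equation (\ref{one}) one can replace $R(I)$, at the expense of constants, by $|I|^{N-1}$ times the mass of the middle third of $I$ (Corollary \ref{cubic}).

Growth in the power scale is governed by a simpler quantity. Put
\[
m_j(I)=\int_Ih_j,\qquad \Pi(I)=m_1(I)\cdots m_N(I),
\]
and let $P(\lambda)$ be the largest number of disjoint intervals with $\Pi(I)\ge1/\lambda$.

\begin{theorem}\label{T2}
Let $0<p<1$.

1. The series $\sum_{\lambda_s>0}\lambda_s^{-p}$ converges if and only if $\int_1^\infty P(\lambda)\lambda^{-p-1}\dd\lambda<\infty$.

2. As $\lambda\to\infty$, $n(\lambda)=O(\lambda^p)$ if and only if $P(\lambda)=O(\lambda^p)$, and $n(\lambda)\asymp\lambda^p$ if and only if $P(\lambda)\asymp\lambda^p$.

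3. The ratios $\log(n(\lambda)+1)/\log\lambda$ and $\log(P(\lambda)+1)/\log\lambda$ have the same upper limit and the same lower limit at infinity.
\end{theorem}

The upper limit in the third assertion is the order of the characteristic function. It thus depends neither on $k$ nor on the boundary conditions, and it does not change when the coefficients $h_1,\dots,h_N$ are permuted. The largest possible order is $1/N$, and at this order we have an exact formula.

\begin{theorem}\label{T3}
For every problem (\ref{sys}), (\ref{bc}),
\[
\lim_{\lambda\to\infty}\frac{n(\lambda)}{\lambda^{1/N}}=\frac1\pi\,\sin\frac{\pi k}N\int_0^L(h_1\cdots h_N)^{1/N}\dd x .
\]
\end{theorem}

For $N=2$ results of all three kinds are known, and we claim no novelty there. Theorem \ref{T3} is then Krein's formula, and the first eigenvalue was estimated within a factor of $4$ by Kac and Krein, see \cite{KK} and \cite{Mu}. Convergence of $\sum\lambda_s^{-p}$ was characterized by Kac \cite{Kac}. Romanov \cite[Theorem 2]{R} expressed the order through coverings and the products $m_1(I)m_2(I)$, and Kesseb\"ohmer and Niemann \cite{KN} expressed it through the $L^q$-spectrum of the mass. General $2\times2$ canonical systems are treated in \cite{LRW}. Self-similar masses were studied by Solomyak and Verbitsky \cite{SV}, see also \cite{KL}. The variational methods extend to selfadjoint problems of even order \cite{BS,Bor,Naz}.

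In the non-selfadjoint case two theories are available. The asymptotic method going back to Birkhoff \cite{Bir} gives Theorem \ref{T3} for sufficiently smooth positive coefficients. The oscillation theory of Gantmacher and Krein \cite{GK}, developed for two-term equations by Elias \cite{E} among others, gives reality of the spectrum and the nodal properties of eigenfunctions. For cubic strings with measures, positivity and simplicity of the spectrum are proved in \cite{LS,BGS}. We know of no earlier two-sided estimate for non-selfadjoint strings with singular masses. Even the order of the cubic string with the Cantor mass does not seem to have been found; it equals $\log2/\log18$ (Corollary \ref{self}).

Section \ref{char} describes the characteristic function. Theorem \ref{T1} is proved in Section \ref{pf1}. The proof has three steps: an estimate for the spectral radius of a totally non-negative kernel, a substitute for Dirichlet--Neumann bracketing, and a count of zeros. Section \ref{com} contains comments and the case of equation (\ref{one}). Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{pf2} and \ref{pf3}, and further applications are given in Section \ref{app}.

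The letters $\alpha,\beta,\gamma,\delta$ denote $k$-element subsets of $\{1,\dots,N\}$, whose elements are read modulo $N$. Positive constants $c,C$ depend only on $N$, while the constants implicit in $O$ and $\asymp$ may depend on the string. We write $n_{\alpha\beta}(I;\lambda)$ for the counting function of problem (\ref{sys}), (\ref{bc}) posed on an interval $I$. The argument $I$ is omitted when $I=(0,L)$.

\section{The characteristic function}\label{char}

\subsection{The compound system.} Put $z=-\lambda$. Let $\bF(I;z)$ be the $k$-th exterior power of the transfer matrix of (\ref{sys}) over $I$, written in the standard basis $\{e_\gamma\}$. Its entry $F_{\alpha\beta}(I;z)$ in column $\alpha$ and row $\beta$ is the characteristic function of the problem on $I$. As a function of the right end of $I$, the matrix $\bF$ solves
\begin{equation}\label{comp}
\bF'=\Bigl(\sum_{j<N}h_jT_j+zh_NT_N\Bigr)\bF .
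\end{equation}
Here $T_je_\gamma=e_{(\gamma\setminus\{j+1\})\cup\{j\}}$ if $j+1\in\gamma$ and $j\notin\gamma$, and $T_je_\gamma=0$ otherwise. Indeed, a sign appears only for $j=N$, when the new factor of the wedge product is moved past $k-1$ others, and $(-1)^{k-1}(-1)^k\lambda=z$.

Think of $\gamma$ as a set of occupied sites on a circle. The \textit{move} $j$ takes a particle from the site $j+1$ to the site $j$, provided the latter is empty. The site $j$ is filled by the move $j$ and emptied by the move $j-1$. Hence a word $j_1\dots j_\ell$ can be performed starting from $\alpha$ if and only if
\begin{equation}\label{alt}
\begin{gathered}
\text{for each $j$ the letters $j-1$ and $j$ alternate in the word,}\\
\text{beginning with $j-1$ if $j\in\alpha$, and with $j$ if $j\notin\alpha$.}
\end{gathered}
\end{equation}
Iteration of (\ref{comp}) gives
\begin{equation}\label{series}
F_{\alpha\beta}(I;z)=\sum z^{\#\{i:\,j_i=N\}}\int_{t_1<\dots<t_\ell,\ t_i\in I}h_{j_1}(t_1)\cdots h_{j_\ell}(t_\ell)\dd t_1\cdots\mathrm dt_\ell ,
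\end{equation}
the sum being over all words leading from $\alpha$ to $\beta$. So the Taylor coefficients are non-negative. In a word leading from $\gamma$ to $\gamma$ all letters occur equally often. Therefore $F_{\gamma\gamma}(I;0)=1$, and problems with $\alpha=\beta$ are non-degenerate.

Let $z=r^N$, and let $a_1,\dots,a_N$ be positive numbers with product $1$. Conjugating (\ref{sys}) by the diagonal matrix with entries $d_j$, $d_{j+1}/d_j=ra_j$, turns the coefficient in (\ref{comp}) into
\begin{equation}\label{scale}
r\sum_{j=1}^Na_jh_jT_j .
\end{equation}
By the Gronwall lemma, the entire functions $F_{\alpha\beta}$ have order at most $1/N$. In particular they are of genus zero.

\subsection{Total non-negativity.} A matrix or a kernel is \textit{totally non-negative} if all its minors, with rows and columns in increasing order, are non-negative. We use the following fact. \textit{A totally non-negative square matrix has eigenvalues $\mu_1\ge\mu_2\ge\dots\ge0$, and $\mu_s$ has a real eigenvector with at most $s-1$ sign changes, zeros being discarded.} For matrices with strictly positive minors this is the Gantmacher--Krein theorem. The general case follows by a passage to the limit, since such matrices are dense by Whitney's theorem. See \cite{GK,P}.

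We regard $G_\gamma$ also as an integral operator in $L^2(I,h_N\,\mathrm dx)$. Integrating each equation of (\ref{sys}) from the end where $y_j$ vanishes, we see that the problem on $I$ with $\alpha=\beta=\gamma$ is equivalent to $y_1=\lambda G_\gamma y_1$. The next lemma is classical for positive coefficients.

\begin{lemma}\label{GKl}
The kernel $G_\gamma$ is continuous and totally non-negative, and $F_{\gamma\gamma}(I;z)$ is its Fredholm determinant $\det(1+zG_\gamma)$. All zeros of this function are negative. The $s$-th eigenvalue of the problem has a real eigenfunction $y_1$ with at most $s-1$ sign changes.
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. The kernel is a composition of $N$ kernels of the form $\mathbf 1_{u<v}$ or $\mathbf 1_{u>v}$. For increasing tuples, $\det(\mathbf 1_{u_i<v_l})$ equals $1$ if $u_1<v_1\le u_2<v_2\le\dots$, and $0$ otherwise. By the Cauchy--Binet formula $G_\gamma$ is totally non-negative. The same formula writes the $q$-th Fredholm coefficient as an integral over $N$ increasing $q$-tuples. The $j$-th tuple carries the weight $h_j$ and interlaces with the $(j-1)$-st in the way prescribed by (\ref{alt}). This is the coefficient of $z^q$ in (\ref{series}).

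Split $I$ into short intervals $\Delta_l$ and pick $t_l\in\Delta_l$. The matrices with entries $G_\gamma(t_i,t_l)m_N(\Delta_l)$ are totally non-negative. As the mesh tends to zero, their Fredholm determinants converge to that of $G_\gamma$ locally uniformly. By the Hurwitz theorem the zeros of $F_{\gamma\gamma}$ are negative, and $\mu_s\to1/\lambda_s$. Take an eigenvector $v$ for $\mu_s$ with $\max|v_l|=1$ and at most $s-1$ sign changes. The functions $\mu_s^{-1}\sum_lG_\gamma(\cdot,t_l)m_N(\Delta_l)v_l$ interpolate these vectors and are bounded and equicontinuous. Any of their uniform limits is the required eigenfunction.
\end{proof}

Let $\rho_\gamma(I)$ be the spectral radius of $G_\gamma$, that is, the reciprocal of the first eigenvalue, or $0$ if there are no eigenvalues. Let $\tr G_\gamma^q$ be the integral of the $q$-th iterated kernel over the diagonal. We need three properties.

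$1^\circ$. Since the determinant has genus zero, $\tr G_\gamma^q=\sum\lambda_s^{-q}$ for $q\ge1$. Therefore
\[
\rho_\gamma(I)=\lim_{q\to\infty}(\tr G_\gamma^q)^{1/q}\le\tr G_\gamma\le\Pi(I).
\]

$2^\circ$. By the Hurwitz theorem, $\rho_\gamma(I)$ depends continuously on the ends of $I$ and on $h_1,\dots,h_N\in L^1$.

$3^\circ$. If $u$ is bounded and positive a.e.\ with respect to $h_N\,\mathrm dx$, and $G_\gamma u\le Au$, then $\rho_\gamma(I)\le A$. To see this when $\rho_\gamma(I)>0$, pair the inequality with the non-negative eigenfunction of the adjoint operator provided by the Krein--Rutman theorem.

\section{Proof of Theorem \ref{T1}}\label{pf1}

\subsection{The first eigenvalue.} For the kernel $\min(x,t)$ the following lemma is the Kac--Krein--Muckenhoupt estimate. No symmetry of the kernel is assumed here.

\begin{lemma}\label{radius}
Let $G\ge0$ be a continuous kernel on $[a,b]^2$ whose $2\times2$ minors are non-negative, and let $\mu$ be a finite measure without atoms. Put $\rho=\limsup_q(\tr G^q)^{1/q}$, the traces being taken with respect to $\mu$, and
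\[
B=\sup_{x:\ G(x,x)>0}\ \frac1{G(x,x)}\int_x^bG(x,t)G(t,x)\dd\mu(t),
\]
with $\sup\varnothing=0$. Then $B\le\rho\le4B$.
\end{lemma}

\begin{proof}
For $s,t\ge x$ we have $G(s,t)\ge G(s,x)G(x,t)/G(x,x)$. Insert this in each factor of
\[
\tr G^q=\int G(t_1,t_2)G(t_2,t_3)\cdots G(t_q,t_1)\dd\mu(t_1)\cdots\mathrm d\mu(t_q)
\]
and integrate over $[x,b]^q$ only. This gives $\tr G^q\ge B^q$.

We turn to the upper bound. If $t\ge u,v$, then $G(u,t)G(t,v)\le G(u,v)G(t,t)$. Removing the largest point repeatedly, we find that the integrand above does not exceed $\prod G(t_i,t_i)$. So the traces do not change if $\mu$ is restricted to the set where $G(x,x)>0$. From now on all points are taken in this set.

For $u\le v<t$ we have $G(u,t)\le G(u,v)G(v,t)/G(v,v)$. For $v\le u<t$ we have $G(t,v)\le G(t,u)G(u,v)/G(u,u)$. In both cases
\begin{equation}\label{peak}
\int_{t>\max(u,v)}G(u,t)G(t,v)\dd\mu(t)\le B\,G(u,v).
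\end{equation}
Let $H_0=G$ and
\[
H_q(u,v)=\int_{t_1,\dots,t_q>\max(u,v)}G(u,t_1)G(t_1,t_2)\cdots G(t_q,v)\dd\mu(t_1)\cdots\mathrm d\mu(t_q).
\]
Splitting the domain according to which of the $t_i$ is the smallest, we obtain
\[
H_q(u,v)=\sum_{i=1}^q\int_{t>\max(u,v)}H_{i-1}(u,t)H_{q-i}(t,v)\dd\mu(t).
\]
By (\ref{peak}) and induction, $H_q\le\kappa_qB^qG$, where $\kappa_0=1$ and $\kappa_q=\sum_{i=1}^q\kappa_{i-1}\kappa_{q-i}$. These are the Catalan numbers, $\kappa_q=\binom{2q}q/(q+1)$. The same splitting gives
\[
\tr G^{q+1}=(q+1)\int H_q(t,t)\dd\mu(t)\le(4B)^q\tr G .\qedhere
\]
\end{proof}

\subsection{Bracketing.} Cutting the string, or changing the boundary conditions, is a perturbation of finite rank. A non-selfadjoint perturbation of finite rank can change the spectrum completely. We show that this does not happen as long as $k$ is kept fixed.

\begin{proposition}\label{brack}
The eigenvalues of any non-degenerate problem (\ref{sys}), (\ref{bc}) lie in $[0,\infty)$. Let $(0,L)$ be split into consecutive intervals $I_1,\dots,I_q$, and let the conditions $(\alpha_i,\beta_i)$ on $I_i$ be non-degenerate. Then for all $\lambda>0$
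\[
\Bigl|\,n_{\alpha\beta}(\lambda)-\sum_{i=1}^qn_{\alpha_i\beta_i}(I_i;\lambda)\Bigr|\le Cq .
\]
\end{proposition}

\begin{proof}
Any set $\gamma$ can be transformed by moves into any set $\delta$. Indeed, the moves $j<N$ lead from $\gamma$ to $\{1,\dots,k\}$. This block can be shifted around the circle to $\{N-k+1,\dots,N\}$, and the moves $j<N$ lead from there to $\delta$. Adding a full turn of the block, we get a word $w(\gamma,\delta)$ of length at most $C$ which contains every letter. By (\ref{alt}) such a word can be performed from only one initial set. So the corresponding product of the matrices $T_j$ takes $e_\gamma$ to $e_\delta$ and annihilates the other basis vectors.

Fix $\gamma$ and $t\ge0$. To \textit{insert a letter} $j$ in the string means to insert an interval of unit length on which $h_j=t$ and the other coefficients vanish. Since $T_j^2=0$, the matrix $\bF$ of that interval is $1+tT_j$ for $j<N$, and $1+tzT_N$ for $j=N$. Insert the word $w(\gamma,\alpha_1)$ before $I_1$, the word $w(\beta_i,\alpha_{i+1})$ between $I_i$ and $I_{i+1}$, and the word $w(\beta_q,\gamma)$ after $I_q$. The total number of letters is $\ell\le Cq$.

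Let $\Phi(t,z)$ be the function $F_{\gamma\gamma}$ of the new string. It is a polynomial of degree $\ell$ in $t$. Its constant and leading coefficients are, respectively,
\[
A(z)=F_{\gamma\gamma}(z),\qquad D(z)=z^{\ell_0}\prod_{i=1}^qF_{\alpha_i\beta_i}(I_i;z),
\]
where $\ell_0\le\ell$ is the number of inserted letters $N$. By Lemma \ref{GKl}, $\Phi(t,z)\ne0$ for $t\ge0$ and $z\in\Omega=\C\setminus(-\infty,0]$. We have $t^{-\ell}\Phi\to D\not\equiv0$ as $t\to\infty$, so $D$ has no zeros in $\Omega$ either. For $q=1$ this proves the first assertion.

For $z\in\Omega$ let $t_1(z),\dots,t_\ell(z)$ be the roots of $\Phi(\cdot,z)$. They lie outside $[0,\infty)$, they depend continuously on $z$ as an unordered tuple, and $\prod(-t_i)=A/D$. The sum of the principal arguments of the numbers $-t_i(z)$ is therefore a continuous branch of $\arg(A/D)$ in $\Omega$. It vanishes for $z>0$, where the polynomial is real, and its modulus is at most $\pi\ell$.

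Both $A$ and $D$ are products of genus zero with zeros in $(-\infty,0]$, and both are positive for $z>0$. For such a product take the branch of the argument which vanishes for $z>0$. If $-\lambda$ is not a zero, this branch tends to $\pi$ times the number of zeros in $(-\lambda,0]$ as $z\to-\lambda+i0$. Hence
\[
\Bigl|\,n_{\gamma\gamma}(\lambda)-\ell_0-\sum_in_{\alpha_i\beta_i}(I_i;\lambda)\Bigr|\le\ell .
\]
By left continuity this holds for all $\lambda>0$. The case $q=1$ gives $|n_{\gamma\gamma}-n_{\alpha\beta}|\le C$, and the proposition follows.
\end{proof}

\subsection{Reduction to first eigenvalues.} Put $\rho(I)=\min_\gamma\rho_\gamma(I)$, and let $\nu^*(\lambda)$ be the largest number of disjoint intervals with $\rho(I)>1/\lambda$. It is finite by $1^\circ$. Lemma \ref{radius} gives $R(I)\le\rho(I)\le4R(I)$, so that
\[
\nu(\lambda)\le\nu^*(\lambda)\le\nu(4\lambda).
\]
Theorem \ref{T1} is thus a consequence of the next proposition. For selfadjoint operators, comparison of higher eigenvalues with the first eigenvalues of disjoint subdomains is a familiar device, see e.g.\ \cite{Mi}. The count of zeros of all the components $y_j$ used below is standard in oscillation theory \cite{E}.

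\begin{proposition}\label{nodal}
For all $\lambda>0$,
\[
\nu^*(\lambda)/N-C\le n(\lambda)\le C(\nu^*(\lambda)+1).
\]
\end{proposition}

\begin{proof}
\textit{The upper estimate.} Let $0<\lambda'<\lambda$. Going from left to right and using $2^\circ$, cut off intervals with $\rho(I)=1/\lambda'$ for as long as possible. This splits $(0,L)$ into at most $\nu^*(\lambda)+1$ intervals $I_i$ with $\rho(I_i)\le1/\lambda'$. For each of them there is a $\gamma_i$ with $n_{\gamma_i\gamma_i}(I_i;\lambda')=0$. Proposition \ref{brack} gives $n(\lambda')\le C(\nu^*(\lambda)+1)$. Now let $\lambda'\uparrow\lambda$.

\textit{The lower estimate.} By Proposition \ref{brack} it is enough to prove that $n_{\alpha\alpha}\ge\nu^*/N$, so we take $\beta=\alpha$. Let $I_1,\dots,I_q$ be disjoint open intervals with $\rho(I_i)>1/\lambda$, and let $s=\lceil q/N\rceil$. We must show that $\lambda_s<\lambda$.

Assume first that the $h_j$ are continuous and positive on $[0,L]$. All Taylor coefficients of $F_{\alpha\alpha}$ are then positive, so there are infinitely many eigenvalues. Let $(y_j)$ be the solution for $\lambda_s$ given by Lemma \ref{GKl}. Each $y_j$ has finitely many zeros, because by Rolle's theorem an accumulation point would be a common zero of all the components.

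Let $Z_j$ be the number of zeros of $y_j$ in $(0,L)$, and $S_j\le Z_j$ the number of its sign changes. These zeros, together with the end at which $y_j$ is required to vanish, bound $Z_j$ gaps. In each gap $y_{j+1}$ changes sign. Thus $S_{j+1}\ge Z_j\ge S_j$. Since $S_{N+1}=S_1$, all these numbers coincide, and they do not exceed $s-1$. In particular, $y_{j+1}$ has exactly one zero in each gap and no other zeros in $(0,L)$.

The components have at most $N(s-1)<q$ zeros in $(0,L)$ altogether. So one of our intervals, $I=(a,b)$, contains none of them. Each $|y_j|$ is strictly monotone on $I$. Let $\gamma$ be the set of $j$ for which it decreases. We claim that $\gamma$ has $k$ elements.

Let $l_j$ be the number of zeros of $y_j$ in $(0,a]$. If $j\notin\alpha$, then $y_j(0)=0$, and the zeros of $y_{j+1}$ and $y_j$ in $(0,L)$ alternate beginning with $y_{j+1}$. In this case $l_{j+1}-l_j$ equals $1$ if $|y_j|$ decreases on $I$, and $0$ if it increases. If $j\in\alpha$, then $y_j(L)=0$, and the zeros alternate beginning with $y_j$. Now $l_{j+1}-l_j$ equals $0$ if $|y_j|$ decreases, and $-1$ if it increases. In both cases
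\[
\mathbf 1_\gamma(j)=\mathbf 1_\alpha(j)+l_{j+1}-l_j .
\]
Since $l_{N+1}=l_1$, summation over $j$ proves the claim.

For $x\in I$ we have
\[
|y_j(x)|\ge\int_x^bh_j|y_{j+1}|\quad(j\in\gamma),\qquad
|y_j(x)|\ge\int_a^xh_j|y_{j+1}|\quad(j\notin\gamma).
\]
Composing these inequalities we get $|y_1|\ge\lambda_sG_\gamma|y_1|$ on $I$. By $3^\circ$, $1/\lambda<\rho_\gamma(I)\le1/\lambda_s$, as required.

In the general case choose $\lambda'<\lambda$ with $\rho(I_i)>1/\lambda'$ for all $i$, and approximate the $h_j$ in $L^1$ by positive continuous functions. By $2^\circ$ these inequalities persist for close approximants. Their characteristic functions therefore have at least $s$ zeros in $[-\lambda',0]$. By the Hurwitz theorem so does $F_{\alpha\alpha}$.
\end{proof}

\section{Comments on Theorem \ref{T1}}\label{com}

\subsection{Comparison of strings.} By $1^\circ$, the numbers $\rho_\gamma(I)$ do not decrease when the coefficients increase. Proposition \ref{nodal} thus gives a comparison theorem for all the eigenvalues: if $h_j\le\widetilde h_j$ for every $j$, and $k$ is the same for both problems, then $n(\lambda)\le C(\widetilde n(\lambda)+1)$ for all $\lambda>0$.

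\subsection{The cubic string and equation (\ref{one}).} For a closed interval $J$ let $J^*$ be its closed middle third. Let $\nu_m(\lambda)$ be the largest number of non-overlapping closed intervals $J\subset[0,1]$ such that
\begin{equation}\label{heavy}
|J|^{N-1}m(J^*)\ge1/\lambda .
\end{equation}

\begin{corollary}\label{cubic}
For equation (\ref{one}), with any finite measure $m$ and any non-degenerate conditions (\ref{bc}),
\[
\nu_m(c\lambda)/N-C\le n(\lambda)\le C(\nu_m(C\lambda)+1),\qquad\lambda>0 .
\]
\end{corollary}

\begin{proof}
We work in the variable $x$. The kernels $G_\gamma$ are then computed with $h_1=\dots=h_{N-1}=1$, and the operators act in $L^2(m)$. Such a kernel is positive at all interior points $x,t$. Indeed, there is an index $1\le j<N$ at which the sequence $x_0,\dots,x_N$ has to change direction. One can put $x_j$ near the appropriate end of the interval, the preceding points near $x$, and the following ones near $t$. By compactness and scaling, the kernels of $J$ satisfy $G_\gamma\ge c|J|^{N-1}$ on $J^*\times J^*$. Hence $\rho(J)\ge c|J|^{N-1}m(J^*)$ by $1^\circ$, and the lower estimate follows from Proposition \ref{nodal}.

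For the upper estimate let $t_0=0$. Let $t_{i+1}$ be the least right end of an interval $J\subset[t_i,1]$ satisfying (\ref{heavy}), or $1$ if there is no such interval. The minimum exists by upper semicontinuity. We reach $1$ in at most $\nu_m(\lambda)+1$ steps, and (\ref{heavy}) fails for every $J\subset(t_i,t_{i+1})$. Split the string into the points $t_i$ and the halves of the intervals $(t_i,t_{i+1})$. On a piece corresponding to an atom $G_\gamma=0$. By Proposition \ref{brack} it remains to show that $\rho\le C/\lambda$ for each half.

Consider a left half, translated to $(0,b]$. For $s\le b$, the failure of (\ref{heavy}) for $J=[3s/5,6s/5]$ gives $m([4s/5,s])\le Cs^{1-N}/\lambda$. Take $\gamma=\{N-k+1,\dots,N\}$. Then $x_1,\dots,x_{N-k}<x$ and $x_{N-k},\dots,x_{N-1}<t$ in the definition of the kernel, so
\[
G_\gamma(x,t)\le x^{N-k-1}\,t^{k-1}\min(x,t).
\]
For $u(x)=x^{N-k-1/2}$, summing over $s=(4/5)^ib$, $i\ge0$, we obtain
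\[
G_\gamma u(x)\le\frac C\lambda\,x^{N-k-1}\sum_s\min(x,s)\,s^{-1/2}\le\frac C\lambda\,u(x).
\]
Now $3^\circ$ applies. A right half is treated in the same way after reflection, with $\gamma=\{1,\dots,k\}$ and with $k$ and $N-k$ interchanged in the estimates.
\end{proof}

\subsection{Choice of the local quantity.} One cannot replace $\nu$ by $P$ in Theorem \ref{T1}, whatever the constants. Let $\varepsilon\le1/2$, and let $m$ consist of the masses $\varepsilon^{-(i-1)(N-1)}$ at the points $\varepsilon^i$, $1\le i\le q$. The intervals $[\varepsilon^i,\varepsilon^{i-1})$ show that $P(2^N)\ge q$. On the other hand, if $\varepsilon^i$ is the leftmost atom in $J^*$, then $|J|\le3\varepsilon^i$, and the left side of (\ref{heavy}) is at most $C\varepsilon^{N-1}$. By Corollary \ref{cubic}, $n(c\varepsilon^{1-N})\le C$. Here $q$ and $1/\varepsilon$ can be arbitrarily large.

\section{Proof of Theorem \ref{T2}}\label{pf2}

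By $1^\circ$ we have $\nu^*\le P$. Proposition \ref{nodal} gives
\begin{equation}\label{nP}
n(\lambda)\le C(P(\lambda)+1).
\end{equation}
We may assume that $\Pi((0,L))>0$, since otherwise $P=0$ and $n$ is bounded. Put $t_0=1/\Pi((0,L))$. The converse to (\ref{nP}) holds in an averaged form.

\begin{lemma}
For all $\lambda>0$,
\begin{equation}\label{Pn}
P(\lambda)\le N+C\int_{t_0}^\infty\bigl(n(t)+1\bigr)\frac{\lambda\dd t}{t(t+\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that an interval $I$ contains disjoint intervals $J_1,\dots,J_N$, numbered from left to right, with $\Pi(J_i)\ge1/\lambda$. Choose a permutation $\tau$ of $\{1,\dots,N\}$ such that $\tau(j-1)<\tau(j)$ for exactly $k$ values of $j$ modulo $N$, for example the one with consecutive values $1,\dots,k,N,N-1,\dots,k+1$. For $1\le s\le N$ the set $\gamma_s=\{j:\tau(j+s-1)<\tau(j+s)\}$ has $k$ elements. The definition of the kernels of $I$ shows that
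\[
\tr G_{\gamma_s}\ge\prod_jm_j(J_{\tau(j+s)}).
\]
The product of the right sides over all $s$ is $\prod_i\Pi(J_i)\ge\lambda^{-N}$. So $\tr G_\gamma\ge1/\lambda$ for some $\gamma$, and for this $\gamma$ we have $F_{\gamma\gamma}(I;\lambda)\ge1+\lambda\tr G_\gamma\ge2$.

The matrices $\bF(I;\lambda)$ have non-negative entries, and their diagonal entries are at least $1$. Hence the product of the diagonal entries is supermultiplicative when adjacent intervals are joined. There are $\lfloor P(\lambda)/N\rfloor$ disjoint intervals $I$ of the kind just considered. Therefore
\[
\Bigl\lfloor\frac{P(\lambda)}N\Bigr\rfloor\log2\le\sum_\gamma\log F_{\gamma\gamma}(\lambda)=\sum_\gamma\int_0^\infty n_{\gamma\gamma}(t)\frac{\lambda\dd t}{t(t+\lambda)} .
\]
Finally, $n_{\gamma\gamma}(t)=0$ for $t\le t_0$ by $1^\circ$, and $n_{\gamma\gamma}\le n+C$ by Proposition \ref{brack}.
\end{proof}

\textit{Assertion 1.} The series converges if and only if $\int_1^\infty n(t)t^{-p-1}\dd t<\infty$. One implication is then given by (\ref{nP}). For the other, integrate (\ref{Pn}) over $(1,\infty)$ against $\lambda^{-p-1}$ and use the identity $\int_0^\infty\lambda^{-p}(t+\lambda)^{-1}\dd\lambda=\pi t^{-p}/\sin\pi p$.

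\textit{Assertion 2.} The equivalence of the upper bounds follows from (\ref{nP}) and (\ref{Pn}). A lower bound for $n$ gives one for $P$ by (\ref{nP}). Now let $P\asymp\lambda^p$, so that $n=O(\lambda^p)$, and let $A>1$. The part of the integral in (\ref{Pn}) outside $[\lambda/A,A\lambda]$ is $O((A^{-p}+A^{p-1})\lambda^p)$, uniformly in $A$. The remaining part is at most $2(n(A\lambda)+1)\log A$. Fixing $A$ large, we see that $n(A\lambda)/\lambda^p$ is bounded away from zero for large $\lambda$.

\textit{Assertion 3.} Split $(0,L)$ into at most $P(\lambda)+1$ intervals with $\Pi\le1/\lambda$, and let $t\ge\lambda$. The function $\Pi^{1/N}$ is superadditive by H\"older's inequality. So each piece contains at most $(t/\lambda)^{1/N}$ disjoint intervals with $\Pi\ge1/t$. Allowing for intervals which contain a point of division, we get
\[
P(t)+1\le2(t/\lambda)^{1/N}(P(\lambda)+1).
\]
By this and (\ref{nP}), the range $t>A\lambda$ contributes at most $CA^{1/N-1}(P(\lambda)+1)$ to the right side of (\ref{Pn}). For a suitable $A=A(N)$ this is at most $(P(\lambda)+1)/2$. Thus
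\[
P(\lambda)\le C+C\bigl(n(A\lambda)+1\bigr)\log(1+\lambda/t_0).
\]
Together with (\ref{nP}) this proves the assertion.\hfill$\Box$

\section{Proof of Theorem \ref{T3}}\label{pf3}

Put $W=\int_0^L(h_1\cdots h_N)^{1/N}$, $T=\sum T_j$ and $\sigma=\sin(\pi k/N)/\sin(\pi/N)$. The matrix $T$ is the derivation of $\bigwedge^k\C^N$ induced by a signed cyclic shift, which is a unitary matrix whose eigenvalues are the $N$-th roots of $(-1)^{k-1}$. Hence $T$ is normal, and its eigenvalues are the sums of $k$ distinct roots. The largest modulus is attained for $k$ consecutive roots, so $\|T\|=\sigma$.

We saw in the proof of Proposition \ref{brack} that the non-negative matrix $T$ is irreducible. Let $\varphi$ be its positive eigenvector of unit norm. Then $T\varphi=T^*\varphi=\sigma\varphi$. By uniqueness, $\varphi$ is invariant under rotation of the sites. We shall prove that
\begin{equation}\label{type}
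\lim_{r\to+\infty}r^{-1}\log\|\bF(r^N)\|=\sigma W .
\end{equation}

\subsection{The upper estimate.} We conjugate the system by piecewise constant matrices, as is done for $2\times2$ canonical systems in \cite{dB} and \cite[Section 2]{R}. Let $a_1,\dots,a_N$ be positive step functions with product $1$. On each step apply the conjugation leading to (\ref{scale}), and then the Gronwall lemma. There are finitely many conjugating matrices, and they and their inverses grow at most polynomially in $r$. So
\[
\limsup_{r\to+\infty}r^{-1}\log\|\bF(r^N)\|\le\int_0^L\Bigl\|\sum a_jh_jT_j\Bigr\|\dd x .
\]
By dominated convergence this extends to measurable $a_j$ with product $1$ and with $\log a_j$ bounded. Let $g_j=h_j+\varepsilon(1+\sum_ih_i)$, $g=(g_1\cdots g_N)^{1/N}$ and $a_j=g/g_j$. Then $0\le\sum a_jh_jT_j\le gT$ entrywise, so the integral is at most $\sigma\int g$. This tends to $\sigma W$ as $\varepsilon\downarrow0$.

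\subsection{The lower estimate.} We use the convexity argument behind the Donsker--Varadhan formula for the principal eigenvalue \cite{DV}. Write the components of $\bF((0,x);r^N)\varphi$ as $\varphi_\gamma u_\gamma(x)$. Then $u_\gamma\ge1$ and $u_\gamma(0)=1$. For a transition $e\colon\delta\to\gamma$ made by the move $j$, put $\theta_e=\varphi_\delta\varphi_\gamma/\sigma$. Put $w_e=h_j$ if $j<N$, and $w_e=r^Nh_N$ if $j=N$. By (\ref{comp}),
\[
\frac{\mathrm d}{\mathrm dx}\sum_\gamma\varphi_\gamma^2\log u_\gamma=\sigma\sum_{e\colon\delta\to\gamma}\theta_e\,w_e\,\frac{u_\delta}{u_\gamma}.
\]
The weights $\theta_e$ add up to $1$. Those of the transitions entering $\gamma$ add up to $\varphi_\gamma^2$, and so do those of the transitions leaving $\gamma$. By rotational symmetry, the weights belonging to a given move add up to $1/N$. Apply the inequality between the weighted arithmetic and geometric means. The functions $u_\gamma$ cancel, and the right side is at least $\sigma r(h_1\cdots h_N)^{1/N}$. Integration gives $\max_\gamma\log u_\gamma(L)\ge\sigma rW$. This proves (\ref{type}).

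\subsection{The counting function.} By Proposition \ref{brack}, the counting functions of all the entries of $\bF$ which are not identically zero differ by bounded quantities. The logarithms of these entries at $z=\lambda>0$ therefore differ by $O(\log\lambda)$. So (\ref{type}) gives $\lambda^{-1/N}\log F_{\gamma\gamma}(\lambda)\to\sigma W$.

We now use the Valiron--Titchmarsh theorem \cite[Chapter 4]{Boas}. It says that if $F(z)=\prod(1+z/\lambda_s)$ with $\lambda_s>0$, and $\lambda^{-p}\log F(\lambda)\to\pi\Delta/\sin\pi p$ with $0<p<1$, then the counting function of the $\lambda_s$ is $(\Delta+o(1))\lambda^p$. Taking $p=1/N$ we get $\Delta=\pi^{-1}W\sin(\pi k/N)$.\hfill$\Box$

\section{Applications}\label{app}

\subsection{A dyadic criterion.} For $N=2$ the following corollary corresponds to results of \cite{Kac,KN}.

\begin{corollary}
Let $0<p<1$. For equation (\ref{one}), $\sum_{\lambda_s>0}\lambda_s^{-p}<\infty$ if and only if
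\[
\sum_D\bigl(|D|^{N-1}m(D)\bigr)^p<\infty ,
\]
where $D$ runs over the half-open dyadic subintervals of $[0,1)$. In particular, for $m\ne0$ the order of the characteristic function is
\[
\inf\Bigl\{p>0:\ \limsup_{l\to\infty}\frac1l\log_2\sum_{|D|=2^{-l}}m(D)^p<(N-1)p\Bigr\}.
\]
\end{corollary}

\begin{proof}
We have $\Pi(D)=|D|^{N-1}m(D)$. This quantity drops at least by a factor of $2$ on passing to a half of $D$. So the intervals with $2^{-l}\le\Pi(D)<2^{1-l}$ are disjoint, and there are at most $P(2^l)$ of them.

Conversely, let $M(\lambda)$ be the number of $D$ with $\Pi(D)\ge1/\lambda$. The maximal dyadic intervals with $\Pi(D)<1/\lambda$ form a partition with $M(\lambda)$ points of division. Every interval with $\Pi\ge1/\lambda$ has one of these points in its interior, so $P\le M$. Thus the dyadic series converges together with $\int_1^\infty P(\lambda)\lambda^{-p-1}\dd\lambda$, and Theorem \ref{T2} applies. The formula for the order follows by the root test.
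\end{proof}

\subsection{Self-similar masses.} Let $S_i(x)=b_i+r_ix$, $r_i>0$, $1\le i\le q$, $q\ge2$, map $[0,1]$ onto non-overlapping subintervals of $[0,1]$. Let $m$ be the probability measure with $m=\sum p_i\,m\circ S_i^{-1}$, where $p_i>0$ and $\sum p_i=1$. Put $c_i=p_ir_i^{N-1}$ and define $d$ by $\sum c_i^d=1$. With Proposition \ref{brack} at hand, the renewal argument of \cite{KL,SV,Naz} no longer needs selfadjointness.

\begin{corollary}\label{self}
For equation (\ref{one}) with this measure,
\[
n(\lambda)=\lambda^d\bigl(\Psi(\log\lambda)+o(1)\bigr),\qquad\lambda\to\infty,
\]
where $\Psi$ is periodic, bounded, and bounded away from zero. It is constant unless the numbers $\log c_i$ generate a discrete group.
\end{corollary}

\begin{proof}
By Proposition \ref{brack} we may take $\alpha=\beta$, so that $n$ vanishes near $0$. The measure $m$ has no atoms. The problem on $S_i[0,1]$ has the counting function $n(c_i\lambda)$, and on the complementary intervals there are no eigenvalues. Hence
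\[
n(\lambda)=\sum_in(c_i\lambda)+O(1).
\]
The function $f(t)=e^{-dt}n(e^t)$ thus satisfies $f(t)=\sum c_i^df(t+\log c_i)+f_0(t)$. Here $f$ and $f_0$ vanish near $-\infty$, and $f_0$ is piecewise continuous and $O(e^{-dt})$. The renewal theorem \cite[Chapter XI]{F} gives all the assertions except for the lower bound on $\Psi$.

In particular $n=O(\lambda^d)$, and so $P=O(\lambda^d)$. For large $\lambda$, iterate the construction of $m$, and stop at an interval as soon as $\Pi<1/(\lambda\min c_i)$. The resulting intervals do not overlap, each has $\Pi\ge1/\lambda$, and the numbers $\Pi^d$ add up to $1$. Therefore $P(\lambda)\ge(\lambda\min c_i)^d$. By Theorem \ref{T2}, $n(\lambda)\asymp\lambda^d$.
\end{proof}

For the cubic string with the Cantor mass $c_1=c_2=1/18$, so $\lambda_s\asymp s^{\log_218}$.

\subsection{Discrete strings.} Let $(0,L)$ consist of consecutive intervals $\Delta_1,\Delta_2,\dots$ accumulating at $L$. Suppose that on $\Delta_i$ only the coefficient $h_j$ with $j\equiv i\pmod N$ is different from zero. System (\ref{sys}) is then a recurrence relation. For $N=2$ it describes a birth and death process, and the next corollary gives the order $1/\ell$ conjectured by Valent and established in \cite{R}.

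\begin{corollary}
Let $m_j(\Delta_i)\asymp i^{-a_j}$ for $i\equiv j\pmod N$, where all $a_j>1$, and let $\ell=a_1+\dots+a_N$. Then $\lambda_s\asymp s^\ell$ as $s\to\infty$.
\end{corollary}

\begin{proof}
Join the $\Delta_i$ into consecutive groups of $N$. The $s$-th group has $\Pi\asymp s^{-\ell}$, so $P(\lambda)/\lambda^{1/\ell}$ is bounded away from zero for large $\lambda$. An interval with $\Pi>0$ cannot lie in a single $\Delta_i$. Hence, among disjoint intervals with $\Pi\ge1/\lambda$, at most $Ns$ meet the first $s$ groups. The rest of the string has $\Pi=O(s^{N-\ell})$. By superadditivity of $\Pi^{1/N}$ it contains $O(s(\lambda s^{-\ell})^{1/N})$ of these intervals. Taking $s=\lceil\lambda^{1/\ell}\rceil$ we get $P(\lambda)\asymp\lambda^{1/\ell}$, and Theorem \ref{T2} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} M. Bertola, M. Gekhtman and J. Szmigielski, Cubic string boundary value problems and Cauchy biorthogonal polynomials, \textit{J. Phys. A} \textbf{42} (2009); arXiv:0904.2188.

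\bibitem{Bir} G. D. Birkhoff, Boundary value and expansion problems of ordinary linear differential equations, \textit{Trans. Amer. Math. Soc.} \textbf{9} (1908).

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Piecewise polynomial approximations of functions of the classes $W_p^\alpha$, \textit{Mat. Sb.} \textbf{73} (1967).

\bibitem{Boas} R. P. Boas, \textit{Entire Functions}, Academic Press, 1954.

\bibitem{Bor} V. V. Borzov, On quantitative characteristics of singular measures, \textit{Problemy Mat. Fiz.} \textbf{4} (1970).

\bibitem{dB} L. de Branges, Some Hilbert spaces of entire functions II, \textit{Trans. Amer. Math. Soc.} \textbf{99} (1961).

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \textit{Proc. Nat. Acad. Sci. USA} \textbf{72} (1975).

\bibitem{E} U. Elias, \textit{Oscillation Theory of Two-Term Differential Equations}, Kluwer, 1997.

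\bibitem{F} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \textit{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem{Kac} I. S. Kac, Integral estimates for the distribution of the spectrum of a string, \textit{Sibirsk. Mat. Zh.} \textbf{27} (1986).

\bibitem{KK} I. S. Kac and M. G. Krein, On the spectral functions of the string, \textit{Amer. Math. Soc. Transl. (2)} \textbf{103} (1974).

\bibitem{KN} M. Kesseb\"ohmer and A. Niemann, Spectral dimensions of Kre\u\i n--Feller operators and $L^q$-spectra, \textit{Adv. Math.} \textbf{399} (2022).

\bibitem{KL} J. Kigami and M. L. Lapidus, Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals, \textit{Comm. Math. Phys.} \textbf{158} (1993).

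\bibitem{LRW} M. Langer, J. Reiffenstein and H. Woracek, Eigenvalue distribution of canonical systems: trace class and sparse spectrum, preprint, 2024.

\bibitem{LS} H. Lundmark and J. Szmigielski, Degasperis--Procesi peakons and the discrete cubic string, \textit{Int. Math. Res. Papers} (2005); arXiv:nlin/0503036.

\bibitem{Mi} L. Miclo, On eigenfunctions of Markov processes on trees, \textit{Probab. Theory Related Fields} \textbf{142} (2008).

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights, \textit{Studia Math.} \textbf{44} (1972).

\bibitem{Naz} A. I. Nazarov, Logarithmic $L_2$-small ball asymptotics with respect to a self-similar measure for some Gaussian processes, \textit{J. Math. Sci.} \textbf{133} (2006).

\bibitem{P} A. Pinkus, \textit{Totally Positive Matrices}, Cambridge University Press, 2010.

\bibitem{R} R. Romanov, Order problem for canonical systems and a conjecture of Valent, \textit{Trans. Amer. Math. Soc.} \textbf{369} (2017).

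\bibitem{SV} M. Solomyak and E. Verbitsky, On a spectral problem related to self-similar measures, \textit{Bull. London Math. Soc.} \textbf{27} (1995).

\end{thebibliography}

\end{document}
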